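\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm, hyperref}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\Qb{\overline{\mathbb{Q}}}
\def\GT{G_{\mathbb{T}}}
\def\Sym{\mathfrak{S}}
\def\Gal{{\rm Gal}}
\def\Elim{{\rm Elim}}
\def\Res{{\rm Res}}
\def\Pos{{\rm Pos}}
\def\Code{{\rm Code}}
\def\In{{\rm In}}
\def\Good{{\rm Good}}
\def\Run{{\rm Run}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{algor}[theorem]{Algorithm}

\title{On the complexity of the theory of the totally real numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an algorithm of elementary complexity to decide first order
sentences over the field of totally real algebraic numbers. It runs in
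triply exponential alternating time, with as many alternations as the
input sentence. The best bound previously available for this problem was
primitive recursive. We also prove a matching lower bound: the theory of
this field is complete for triply exponential alternating time with
polynomially many alternations.
\end{abstract}

\section{Introduction}

An algebraic number is called \emph{totally real} if all its conjugates
are real. These numbers form a subfield $\T$ of $\R$. Given polynomials
$f_1,\dots,f_m\in\Z[x_1,\dots,x_n]$ and a Boolean combination $\phi$ of
conditions $f_i=0$ and $f_i>0$, the \emph{decision problem} for $\T$ asks
whether a sentence
\begin{equation}\label{sentence}
Q_1x_1\cdots Q_nx_n\ \phi(x_1,\dots,x_n),\qquad Q_j\in\{\exists,\forall\},
\end{equation}
is true when the variables range over $\T$. A basic instance is to
determine whether a polynomial system has a totally real solution.

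The same problem is decidable over $\R$ (Tarski \cite{Tarski}) and
undecidable over $\Q$ (J.~Robinson \cite{Rob49}). Over $\R$, an algorithm
of \emph{elementary} complexity, that is, with running time bounded by a
tower of exponentials of fixed height, was found by Collins
\cite{Collins}: it is doubly exponential in general, and polynomial for a
fixed number of variables. Fischer and Rabin \cite{FR} proved an
exponential lower bound, and Berman \cite{Berman} showed that alternating
time gives the exact complexity of some classical theories, such as real
addition and Presburger arithmetic.

The field $\T$ lies close to the border between these two behaviors. Its
ring of integers is undecidable \cite{Rob62}. On the other hand, $\T$
satisfies a local-global principle for points on smooth varieties
(\cite{MB}, \cite{GPR}). Fried, Haran and V\"olklein determined its
absolute Galois group in \cite{FHV93} and proved in \cite{FHV94} that its
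theory is decidable, by a primitive recursive procedure. Decidability was
later extended to fields of totally $S$-adic numbers in \cite{Ershov} and
\cite{Fehm} (see also the survey \cite{Koenigsmann}). The procedure in
\cite{FHV94} is a form of Galois stratification (\cite{FS}, \cite{FHJ},
\cite{HL}). This method passes to a Galois cover each time a variable is
eliminated, and this may replace a degree by its factorial; so, the bound
it gives directly is a tower whose height grows with $n$. To our
knowledge, it was not known whether the theory of $\T$ is elementary, nor
whether it is harder than the theory of $\R$.

Here we answer both questions by determining the complexity of the
problem. We write $\exp_3(x)=2^{2^{2^x}}$, and we denote by $\mathcal A_3$
the class of languages accepted by an alternating Turing machine in time
$\exp_3(p(\ell))$ with at most $p(\ell)$ alternations, where $\ell$ is the
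input length and $p$ is some polynomial.

The algorithm can be outlined as follows. To each point $a\in\C^j$ we
attach a finite set $Z_j(a)\subset\C$ of doubly exponential size, which
varies continuously over the cells of a cylindrical decomposition of
$\R^j$. A cell together with a numbering of these complex numbers is
called a marked cell. For $a\in\T^j$, the only information we keep is the
set of marked cells visited by the conjugates of $a$ and of a numbering of
$Z_j(a)$, with one of them distinguished. When a new totally real
coordinate is added to $a$, the new set must satisfy two conditions: one
comes from the connected components of a complex curve and the other one
from complex conjugation. We prove that there are no further restrictions.
The sentence then becomes a finite game, whose rules can be computed by
semialgebraic algorithms.

Our results are summarized in the next statement (see Theorems
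\ref{upper}, \ref{complete} and \ref{fixed}):

\medskip

\noindent\textbf{Theorem }\emph{The decision problem for $\T$ has the
following complexity:
\begin{itemize}
\item A sentence (\ref{sentence}) of length $\ell$, whose $m$ polynomials
have degrees bounded by $d\ge2$, can be decided in alternating time
$$2^{(md)^{2^{O(n)}}}\,\ell^{O(1)}$$
with the same alternations as its quantifier prefix. In particular, the
theory of the ordered field $\T$ is decidable in triply exponential space.
\item The theory of $\T$, with or without the order, is
$\mathcal A_3$-complete under polynomial time many-one reductions.
\item There is an integer $n_0$ such that the problem is already
{\rm NEXP}-hard for prenex sentences with $n_0$ variables.
\end{itemize}}

\medskip

Two arithmetic results are taken from the literature: the description of
the absolute Galois group of $\T$ in \cite{FHV93} and the theorem of
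Moret-Bailly \cite{MB}. The idea of describing a point by the behavior of
its involutions and orderings in a finite cover, and of realizing
prescribed behaviors by twisting the cover, is also at the basis of
\cite{FHV94}. The difference is that we never feed a splitting field into
the next elimination step. A component of the relevant Galois cover is
named by one of its points above an integer (monodromy is used in a
similar way for absolute factorization in \cite{BCGW}), and for this it
suffices to record the coordinates of that point one by one. Hence degrees
grow polynomially at each step, and factorials appear only once, in the
size of the final game. The lower bound combines the short formulas of
\cite{FR} with an encoding of sets of sets by signs of conjugates. We do
not determine the complexity of the purely existential fragment.

Section \ref{prelim} fixes the notation and states the results we quote.
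The geometric objects behind the algorithm are built in Section
\ref{general}. The algorithm and its proof of correctness appear in
Section \ref{deciding}, and the lower bound in Section \ref{lower}.
Section \ref{particular} deals with a fixed number of variables and with
the field $\T(\sqrt{-1})$.

\section{Preliminaries}\label{prelim}

\subsection{Notation}

We regard $\Qb$ as a subfield of $\C$ and we set $G=\Gal(\Qb/\Q)$ and
$\GT=\Gal(\Qb/\T)$, which is a normal subgroup of $G$. Complex conjugation
is denoted by $\iota$ or by a bar. For $\sigma\in G$, let
$\iota_\sigma=\sigma^{-1}\iota\sigma\in\GT$. Then, for $z\in\Qb$ and
$\gamma\in G$,
\begin{equation}\label{iota}
\overline{\sigma z}=\sigma\iota_\sigma z,\qquad
\iota_{\sigma\gamma}=\gamma^{-1}\iota_\sigma\gamma .
\end{equation}
An element of $\T$ is a square in $\T$ if and only if none of its
conjugates is negative. By \emph{weak approximation} we mean that a number
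field $K\subset\T$ is dense in $\R^{[K:\Q]}$ under the product of its real
embeddings.

An \emph{enumeration} of a set $Z\subset\C$ with $r\ge0$ elements is a row
vector $\rho=(\rho_1,\dots,\rho_r)$ listing them. For a map
$\kappa:\{1,\dots,r'\}\to\{1,\dots,r\}$ we write
$\rho\kappa=(\rho_{\kappa(1)},\dots,\rho_{\kappa(r')})$. This gives a
right action of the symmetric group $\Sym_r$ on $\C^r$ and, row by row, on
matrices with $r$ columns. On algebraic points it commutes with the
coordinatewise action of $G$.

\subsection{Algorithms and complexity}\label{algs}

We measure bit complexity on Turing machines; for alternating machines,
see \cite{CKS}. Alternating time $t$ can be simulated in space
$t^{O(1)}$. Sentences of the theory of $\T$ are written with
$0,1,+,-,\cdot,=$, optionally $<$, the connectives $\neg,\wedge,\vee$ and
quantifiers. We use $\to$ and $\leftrightarrow$ as abbreviations. A
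sentence of length $\ell$ can be put in the form (\ref{sentence}) with
$n,m,d\le\ell$ and coefficients of $O(\ell)$ bits.

We will use the following result (see \cite{CGV}, \cite{HRS} and
\cite[Chapters 13 and 16]{BPR}).

\begin{theorem}\label{components}
Let $X\subset\R^k$ be given by a quantifier-free formula of length $\ell$
involving $s$ integer polynomials of degrees at most $\delta\ge2$. Within
time $(s\delta)^{k^{O(1)}}\ell^{O(1)}$ one can decide whether $X$ is empty
and compute a quantifier-free formula for each connected component of $X$.
The number of components, and the number and degrees of the output
polynomials, are bounded by $(s\delta)^{k^{O(1)}}$.
\end{theorem}

\subsection{Cylindrical decompositions}\label{cad}

Let $\mathcal P\subset\Z[x_1,\dots,x_j,t]$ be finite. For $a\in\C^j$, let
$Z(\mathcal P,a)$ be the set of complex roots of those polynomials
$P(a,t)$, $P\in\mathcal P$, that are not identically zero. The
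\emph{truncations} of $P=\sum_ip_it^i$ are the polynomials
$\sum_{i\le k}p_it^i$. We denote by
$\Elim(\mathcal P)\subset\Z[x_1,\dots,x_j]$ the projection set of Collins:
it consists of the coefficients $p_i$ and of the principal subresultant
coefficients, with respect to the last variable, of each truncation with
its derivative and of each pair of truncations. Zero polynomials are
always discarded. Note that $\mathcal P'\subset\mathcal P$ implies
$\Elim(\mathcal P')\subset\Elim(\mathcal P)$. The next lemma is standard
(cf.~\cite[Section 5.1]{BPR}).

\begin{lemma}\label{covering}
Let $X\subset\C^j$ be a set on which each polynomial in
$\Elim(\mathcal P)$ vanishes either everywhere or nowhere. Then
$\{(a,t)\mid a\in X,\ t\in Z(\mathcal P,a)\}$ is a finite (possibly empty)
covering space of $X$.
\end{lemma}

\begin{proof}
The degree and the number of distinct roots of each $P(a,t)$, and the
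degree of the greatest common divisor of any two of them, are constant on
$X$. By continuity of roots, the first two conditions imply that locally
each root of a nonzero $P(a,t)$ is a continuous function of $a$ with
constant multiplicity. Roots of two polynomials that are distinct at a
point remain distinct nearby; hence, by the third condition, roots that
are equal at a point remain equal nearby.
\end{proof}

Suppose that $\mathcal F_j\subset\Z[x_1,\dots,x_j]$, $0\le j\le n$, are
finite sets with $\Elim(\mathcal F_{j+1})\subset\mathcal F_j$. They
determine a partition of each $\R^j$ into \emph{cells of level $j$}
(\cite{Collins}, \cite[Section 5.1]{BPR}). The point $\R^0$ is the only
cell of level $0$. Over a cell $C$ of level $j<n$, the real elements of
$Z(\mathcal F_{j+1},a)$ are given by continuous functions with disjoint
graphs. These graphs (the \emph{sections}) and the connected components of
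their complement in $C\times\R$ (the \emph{sectors}) are the cells of
level $j+1$ over $C$. Each cell of level $j$ is a semialgebraic set
homeomorphic to a point or an open cube, on which the polynomials in
$\mathcal F_j$ have constant signs.

The cells of level $j$ are exactly the connected components of the
realizations of the sign conditions over
$\mathcal F_1\cup\dots\cup\mathcal F_j$. Indeed, by induction, such a
component projects into a single cell, and the signs of $\mathcal F_j$
tell whether it lies in the union of the sections or in the union of the
sectors over that cell.

\subsection{Arithmetic of the totally real numbers}

The first result we need says that $\GT$ is the free profinite product of
groups of order two over the Cantor set.

\begin{theorem}[\cite{FHV93}]\label{free}
There is a closed set $X\subset\GT$ of involutions, homeomorphic to the
Cantor set and generating $\GT$ topologically, such that every locally
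constant map $h$ from $X$ to a finite group with $h(x)^2=1$ for all $x$
extends to a continuous homomorphism on $\GT$.
\end{theorem}

The second one is the case of \cite[Th\'eor\`eme 1.3]{MB} in which
conditions are imposed only at the archimedean places (see also
\cite{GPR}).

\begin{theorem}[\cite{MB}]\label{moret}
Let $K\subset\T$ be a number field and $W$ a smooth, geometrically
irreducible variety over $K$. For each embedding $v:K\to\R$, let $J_v$ be
a non-empty subset of $(vW)(\R)$, open in the Euclidean topology. Then
there is $p\in W(\T)$ such that $\sigma p\in J_{\sigma|_K}$ for every
$\sigma\in G$.
\end{theorem}

We will apply Theorem \ref{free} in the following form.

\begin{lemma}\label{transversal}
There is a closed set $\Sigma\subset G$, homeomorphic to the Cantor set
and containing $1$, such that:
\begin{enumerate}
\item[a)] the multiplication map $\Sigma\times\GT\to G$ is a
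homeomorphism;
\item[b)] the elements $\iota_\xi$, $\xi\in\Sigma$, generate $\GT$
topologically;
\item[c)] for every finite group $H$ and every locally constant map
$h:\Sigma\to H$ with $h(\xi)^2=1$ for all $\xi$, there is a continuous
homomorphism $\GT\to H$ sending each $\iota_\xi$ to $h(\xi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Artin--Schreier theory, every involution of $G$ is some
$\iota_\sigma$. An element commuting with $\iota$ preserves
$\Qb\cap\R$, which has no non-trivial automorphisms; so
$\iota_\sigma=\iota_{\sigma'}$ if and only if
$\sigma'\in\{\sigma,\iota\sigma\}$. Therefore $\sigma\mapsto\iota_\sigma$
is a homeomorphism from $\Gal(\Qb/\Q(\sqrt{-1}))$ onto the set of
involutions of $G$. Let $\Sigma$ be the preimage of the set $X$ of Theorem
\ref{free}. Then b) and c) hold.

By compactness, to prove a) it suffices to see that the map is bijective.
If $\xi'=\xi\gamma$ with $\xi,\xi'\in\Sigma$ and $\gamma\in\GT$, then
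$\iota_\xi$ and $\iota_{\xi'}$ are conjugate in $\GT$, and c) with
$H=\Z/2\Z$ gives $\xi=\xi'$. Suppose now that $\sigma\notin\Sigma\GT$.
Since the image of $\Sigma$ in $\Gal(\T/\Q)$ is closed, there is a number
field $K\subset\T$ such that $\sigma|_K\ne\xi|_K$ for all $\xi\in\Sigma$.
Take $u\in K$ that is negative under $\sigma|_K$ and positive under the
other embeddings of $K$. Each $\xi\sqrt u$ is real, so each $\iota_\xi$
fixes $\sqrt u$. By b), $\sqrt u\in\T$, which contradicts $\sigma u<0$.

Finally, write $1=\xi\gamma$ as in a) and replace $\Sigma$ by
$\Sigma\gamma$. By (\ref{iota}) this conjugates $X$ by $\gamma$, and the
three properties are preserved.
\end{proof}

\section{General approach}\label{general}

From now until the end of Section \ref{deciding} we fix a sentence
(\ref{sentence}) of length $\ell$, with $\deg f_i\le d$ and $d\ge2$.

\subsection{Avoiding splitting fields}\label{families}

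We define finite sets $\mathcal F_j\subset\Z[x_1,\dots,x_j]$ and
$\mathcal P_j\subset\Z[x_1,\dots,x_j,t]$ by descending recursion, starting
with $\mathcal F_n=\{f_1,\dots,f_m\}$ and $\mathcal P_n=\emptyset$. For
$0\le j<n$, write $x=(x_1,\dots,x_j)$ and $y=x_{j+1}$, let $M_j$ be the
sum of the degrees of the polynomials in $\mathcal F_{j+1}$, and set
$$\mathcal F^+_{j+1}=\mathcal F_{j+1}\cup\{y-k\mid k=0,\dots,M_j\}.$$
The set $\mathcal P_j$ consists of:
\begin{itemize}
\item the polynomials $F(x,t)$, for $F\in\mathcal F^+_{j+1}$;
\item the coefficients, with respect to a new variable $\varepsilon$, of
$\Res_y\big(\tilde F(x,y),P(x,y,t)+\varepsilon\big)$, where
$P\in\mathcal P_{j+1}$ and $\tilde F$ is a truncation of positive degree
in $y$ of a polynomial in $\mathcal F^+_{j+1}$.
\end{itemize}
(The perturbation prevents resultants from vanishing identically, as in
\cite{Canny}.) Finally, $\mathcal F_j=\Elim(\mathcal P_j)$.

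By construction $\Elim(\mathcal F_{j+1})\subset\mathcal F_j$; the word
\emph{cell} will always refer to the resulting decomposition. Also,
$\Elim(\mathcal P_j)\subset\mathcal F_j$ for all $j\le n$. For $a\in\C^j$
we write $Z_j(a)=Z(\mathcal P_j,a)$ and, if $j<n$,
$$B_j(a)=Z(\mathcal F_{j+1},a),\qquad
B_j^+(a)=B_j(a)\cup\{0,\dots,M_j\}.$$
If $a$ is algebraic, then $\sigma Z_j(a)=Z_j(\sigma a)$ and
$\sigma B_j(a)=B_j(\sigma a)$ for all $\sigma\in G$.

\begin{lemma}\label{nested}
Let $j<n$ and $a\in\C^j$. Then $B_j^+(a)\subset Z_j(a)$, some integer in
$\{0,\dots,M_j\}$ is not in $B_j(a)$, and $Z_{j+1}(a,b)\subset Z_j(a)$ for
every $b\in B_j^+(a)$.
\end{lemma}

\begin{proof}
The first claim holds by definition and the second one because
$\#B_j(a)\le M_j$. Let $b$ be a root of $F(a,y)\ne0$, with
$F\in\mathcal F_{j+1}^+$, and let $\tilde F$ be the truncation of $F$ of
degree $\deg F(a,y)$ in $y$. For $P\in\mathcal P_{j+1}$, the value at
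$x=a$ of the corresponding resultant is a nonzero constant times
$\prod_\beta(P(a,\beta,t)+\varepsilon)$, where $\beta$ runs over the roots
of $F(a,y)$ with multiplicities. The lowest nonzero coefficient of this
product in $\varepsilon$ is the product of those $P(a,\beta,t)$ that are
not identically zero. Hence, if $P(a,b,t)\neq0$, its roots lie in
$Z_j(a)$.
\end{proof}

\begin{lemma}\label{sizes}
There is an absolute constant $c_0\ge2$ such that, for $D=(md)^{c_0^n}$,
each set $\mathcal F_j\cup\mathcal P_j$ has at most $D$ polynomials, of
degrees at most $D$ and with coefficients of $D^{O(1)}\ell$ bits. These
sets can be computed in time $D^{O(n)}\ell^{O(1)}$.
\end{lemma}

\begin{proof}
Let $\Delta\ge2$ bound the number and the degrees of the polynomials at
level $j+1$. Then $M_j\le\Delta^2$, and $\mathcal P_j$ has
$\Delta^{O(1)}$ elements of degree at most $2\Delta^2$. Hence
$\mathcal F_j$ has $\Delta^{O(1)}$ elements of degree $\Delta^{O(1)}$,
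with constants independent of $n$. We may thus take
$\Delta=(md)^{c_0^{n-j}}$ at level $j$. The new polynomials are obtained
in two rounds of determinants of size $\Delta^{O(1)}$, so the logarithm of
the sum of the absolute values of their coefficients grows by a factor
$\Delta^{O(1)}$. The product of these factors over all levels is
$D^{O(1)}$. The determinants can be computed in dense form within the
stated time.
\end{proof}

In particular, $\#Z_j(a)\le D^2$ for all $j$ and $a$, and $n\le D$.

\subsection{Marked cells}\label{marked}

Let $C$ be a cell of level $j$. By Lemma \ref{covering}, and since $C$ is
contractible, the elements of $Z_j(a)$, $a\in C$, are given by continuous
functions on $C$ with disjoint graphs; let $r$ be their number. The same
holds for $B_j(a)$. Since $C$ is connected:
\begin{itemize}
\item[($*$)] two continuous functions on $C$ whose values at each $a$ lie
in $Z_j(a)$, and which agree at one point, agree everywhere.
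\end{itemize}

\begin{defn}
A \emph{marked cell} over $C$ is a connected component of
$$\hat C=\{(a,\rho)\mid a\in C,\ \rho\hbox{ is an enumeration of }Z_j(a)\}.$$
We say that it has level $j$ and $r$ labels. The marked cell containing
$(a,\rho)$ is denoted by $[a,\rho]$.
\end{defn}

Each marked cell is the graph of a continuous map $\rho:C\to\C^r$, and
$\Sym_r$ permutes the $r!$ marked cells over $C$ by
$[a,\rho]g=[a,\rho g]$. For $a$ real, $Z_j(a)$ is stable under complex
conjugation. By ($*$), for each marked cell $\omega$ there is a unique
$c(\omega)\in\Sym_r$ such that $\bar\rho=\rho\,c(\omega)$ for all
$(a,\rho)\in\omega$. We have
\begin{equation}\label{conj}
c(\omega)^2=1,\qquad c(\omega g)=g^{-1}c(\omega)g.
\end{equation}

Assume $j<n$. A pair $\pi=(i,\kappa)$ is a \emph{pointer at}
$(a,\rho)\in\hat C$ if $\rho_i$ is a real element of $B_j^+(a)$ and
$\rho\kappa$ is an enumeration of $Z_{j+1}(a,\rho_i)$.

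\begin{lemma}\label{pointer}
If $\pi=(i,\kappa)$ is a pointer at one point of a marked cell $\omega$,
then it is a pointer at every point $(a,\rho)\in\omega$, and the marked
cell $[(a,\rho_i),\rho\kappa]$ does not depend on the point.
\end{lemma}

\begin{proof}
Regard $\rho$ as a function on $C$ and let $\pi$ be a pointer at
$(a_0,\rho(a_0))$. By ($*$), $\rho_i=\bar\rho_i$ on $C$. Again by ($*$),
either $\rho_i(a)\in B_j(a)$ for all $a$, or $\rho_i$ is a constant in
$\{0,\dots,M_j\}$ that never lies in $B_j(a)$. So, the graph of $\rho_i$
is a section or is contained in a sector; let $C'$ be this cell. The
marked cell $[(a_0,\rho_i(a_0)),\rho(a_0)\kappa]$ is the graph of a map
$\rho'$ on $C'$. By Lemma \ref{nested}, each function
$a\mapsto\rho'_l(a,\rho_i(a))$ takes its values in $Z_j(a)$. It agrees
with $\rho_{\kappa(l)}$ at $a_0$, and therefore on $C$.
\end{proof}

In this situation we say that $\pi$ is a \emph{pointer for} $\omega$, and
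we write $\pi(\omega)=[(a,\rho_i),\rho\kappa]$.

\subsection{Curves of enumerations}\label{curves}

For $j<n$ and $a\in\C^j$, let
$$Y(a)=\{(b,\rho')\mid b\in\C\setminus B_j(a),\ \rho'\hbox{ is an
enumeration of }Z_{j+1}(a,b)\}.$$

\begin{lemma}\label{curve}
The set $Y(a)$ is a smooth algebraic curve and a finite covering space of
$\C\setminus B_j(a)$. If $a\in\Qb^j$, every connected component $Y$ of
$Y(a)$ is an irreducible curve defined over $\Qb$ and, for $\sigma\in G$,
the conjugate curve $\sigma Y$ is a connected component of $Y(\sigma a)$.
\end{lemma}

\begin{proof}
For $b\notin B_j(a)$, a polynomial $F\in\mathcal F_{j+1}$ vanishes at
$(a,b)$ if and only if $F(a,y)$ is identically zero. So, Lemma
\ref{covering} applies to $\mathcal P_{j+1}$ over the connected set
$\{a\}\times(\C\setminus B_j(a))$. It follows that $r'=\#Z_{j+1}(a,b)$ is
constant and that $Y(a)$ is a finite covering. Moreover, the set of
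$P\in\mathcal P_{j+1}$ with $P(a,b,t)\ne0$ does not depend on $b$. Thus
$Y(a)$ is Zariski locally closed in $\C^{1+r'}$: it is defined by requiring
that $b\notin B_j(a)$ and that $\rho'_1,\dots,\rho'_{r'}$ be distinct roots
of the product of these polynomials. Locally, the $\rho'_l$ are continuous
algebraic functions of $b$, hence holomorphic; so $Y(a)$ is smooth. The
connected components of a smooth complex variety are its irreducible
components, and this gives the last assertion.
\end{proof}

For a cell $C$ of level $j<n$, consider the semialgebraic set
$$Y(C)=\{(a,b,\rho')\mid a\in C,\ (b,\rho')\in Y(a)\}.$$
It contains every marked cell $\omega'$ lying over a sector of
$C\times\R$. For $a\in C$, the fiber
$\omega'|_a=\{(b,\rho')\mid((a,b),\rho')\in\omega'\}$ is a non-empty arc.
It is a sheet of the covering $Y(a)$ over an open real interval, so it is
open in the part of $Y(a)$ where $b$ is real.

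\begin{defn}
Two marked cells of level $j+1$ are \emph{linked} if they lie over sectors
of the same cylinder $C\times\R$ and are contained in the same connected
component of $Y(C)$.
\end{defn}

\begin{lemma}\label{linked}
Let $\omega',\omega''$ be marked cells over sectors of $C\times\R$ and let
$a$ be any point of $C$. Then $\omega'$ and $\omega''$ are linked if and
only if $\omega'|_a$ and $\omega''|_a$ lie in the same connected component
of $Y(a)$.
\end{lemma}

\begin{proof}
Let $U=\{(a,b)\mid a\in C,\ b\in\C\setminus B_j(a)\}$. As the points of
$B_j(a)$ move continuously and never meet, $U\to C$ is a locally trivial
fiber bundle. The coefficients in $y$ of each $F\in\mathcal F_{j+1}$
belong to $\mathcal F_j$, so $F$ vanishes everywhere or nowhere on $U$. By
Lemma \ref{covering}, $Y(C)\to U$ is a covering. Hence $Y(C)\to C$ is a
Serre fibration with contractible base, and the inclusion of the fiber
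$Y(a)$ in $Y(C)$ induces a bijection on path components. For semialgebraic
sets, these are the connected components.
\end{proof}

\section{Deciding sentences}\label{deciding}

\subsection{Profiles and successors}

A \emph{state} of level $j$ is a pair $(\Omega,\omega_*)$, where $\Omega$
is a set of marked cells of level $j$ with the same number of labels and
$\omega_*\in\Omega$.

Let $a\in\T^j$ and let $\rho\in\Qb^r$ be an enumeration of $Z_j(a)$. Every
conjugate of $a$ is real, so we may define
$$\omega_\sigma=[\sigma a,\sigma\rho]\qquad(\sigma\in G).$$
The \emph{profile} of $(a,\rho)$ is the state
$(\{\omega_\sigma\mid\sigma\in G\},\omega_1)$. The map
$\sigma\mapsto\omega_\sigma$ is locally constant. Since $\GT$ fixes $a$,
there is a continuous homomorphism $\varphi:\GT\to\Sym_r$ with
$\gamma\rho=\rho\,\varphi(\gamma)$. Using (\ref{iota}), for $\sigma\in G$
and $\gamma\in\GT$ we get
\begin{equation}\label{equivariance}
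\omega_{\sigma\gamma}=\omega_\sigma\,\varphi(\gamma),\qquad
c(\omega_\sigma)=\varphi(\iota_\sigma).
\end{equation}

For a pair of marked cells $\theta=(\omega,\omega')$ with $r$ and $r'$
labels, we write $c(\theta)=(c(\omega),c(\omega'))$. The group
$\Sym_r\times\Sym_{r'}$ acts on such pairs componentwise.

\begin{defn}\label{successor}
A state $(\Omega',\omega'_*)$ of level $j+1$ is a \emph{successor} of a
state $(\Omega,\omega_*)$ of level $j$ if there is a pair $\pi$ which is a
pointer for every $\omega\in\Omega$ and for which one of the following
holds:
\begin{itemize}
\item[(S1)] $\Omega'=\{\pi(\omega)\mid\omega\in\Omega\}$ and
$\omega'_*=\pi(\omega_*)$.
\item[(S2)] There is a set $\Theta\subset\Omega\times\Omega'$, containing
$(\omega_*,\omega'_*)$ and projecting onto both factors, such that
\begin{enumerate}
\item[a)] $\omega'$ and $\pi(\omega)$ are linked for every
$(\omega,\omega')\in\Theta$;
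\item[b)] $\theta\,c(\eta)\in\Theta$ for all $\theta,\eta\in\Theta$.
\end{enumerate}
\end{itemize}
\end{defn}

This definition is purely geometric. In the rest of this subsection and in
the next one, we fix $j<n$, $a\in\T^j$ and an enumeration $\rho$ of
$Z_j(a)$, with profile $(\Omega,\omega_*)$, and we show that successors
describe exactly what happens when a coordinate is added to $a$.

\begin{proposition}\label{necessary}
For every $b\in\T$ there is an enumeration $\rho'$ of $Z_{j+1}(a,b)$ such
that the profile of $((a,b),\rho')$ is a successor of $(\Omega,\omega_*)$.
\end{proposition}

\begin{proof}
Take any enumeration $\rho'$ and set
$\omega'_\sigma=[(\sigma a,\sigma b),\sigma\rho']$.

Suppose first that $b\in B_j(a)$. By Lemma \ref{nested}, $b=\rho_i$ and
$\rho'=\rho\kappa$ for some $i$ and $\kappa$. Since $\sigma b$ is real,
$\pi=(i,\kappa)$ is a pointer at $(\sigma a,\sigma\rho)$ for every
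$\sigma$, and $\pi(\omega_\sigma)=\omega'_\sigma$. So (S1) holds.

Suppose now that $b\notin B_j(a)$, and let $Y$ be the component of $Y(a)$
containing $(b,\rho')$. By Lemma \ref{nested}, there is an integer
$k=\rho_i$ in $B_j^+(a)\setminus B_j(a)$. As $Y$ covers the connected set
$\C\setminus B_j(a)$, it has a point above $k$. By Lemma \ref{nested}
again, this point is $(k,\rho\kappa)$ for some $\kappa$. Then
$\pi=(i,\kappa)$ is a pointer at each $(\sigma a,\sigma\rho)$, and
$\pi(\omega_\sigma)=[(\sigma a,k),\sigma\rho\kappa]$.

Let $\theta_\sigma=(\omega_\sigma,\omega'_\sigma)$ and
$\Theta=\{\theta_\sigma\mid\sigma\in G\}$. Neither $k$ nor $\sigma b$
belongs to $B_j(\sigma a)$, so $\pi(\omega_\sigma)$ and $\omega'_\sigma$
lie over sectors. The points $(k,\sigma\rho\kappa)$ and
$(\sigma b,\sigma\rho')$ both lie in $\sigma Y$; hence a) follows from
Lemmas \ref{curve} and \ref{linked}. Applying (\ref{equivariance}) to
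$(a,\rho)$ and to $((a,b),\rho')$, we get
$\theta_\sigma\,c(\theta_\tau)=\theta_{\sigma\iota_\tau}$ for all
$\sigma,\tau\in G$, which proves b).
\end{proof}

\subsection{Realization of successors}

\begin{proposition}\label{sufficient}
Every successor $(\Omega',\omega'_*)$ of $(\Omega,\omega_*)$ is the profile
of $((a,b),\rho')$ for some $b\in\T$ and some enumeration $\rho'$ of
$Z_{j+1}(a,b)$.
\end{proposition}

Let $r'$ be the number of labels of the marked cells in $\Omega'$. In case
(S2), the first step is to decide which marked cell each conjugate of the
new point will visit.

\begin{lemma}\label{lifting}
Assume that (S2) holds. There are a continuous homomorphism
$\psi:\GT\to\Sym_{r'}$ and a locally constant map
$\sigma\mapsto\omega'_\sigma$ from $G$ onto $\Omega'$ such that
$\omega'_1=\omega'_*$ and, for all $\sigma\in G$ and $\gamma\in\GT$,
\begin{equation}\label{lifted}
(\omega_\sigma,\omega'_\sigma)\in\Theta,\qquad
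\omega'_{\sigma\gamma}=\omega'_\sigma\,\psi(\gamma),\qquad
c(\omega'_\sigma)=\psi(\iota_\sigma).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Sigma$ be as in Lemma \ref{transversal}, and let $\Theta_0$ be the
set of pairs in $\Theta$ whose first entry is $\omega_\xi$ for some
$\xi\in\Sigma$. Each non-empty fiber of $\xi\mapsto\omega_\xi$ is open and
closed in the Cantor set $\Sigma$, so it can be split into any positive
number of non-empty open and closed parts. As $\Theta$ projects onto
$\Omega$, there is a locally constant map $\xi\mapsto\theta_\xi$ from
$\Sigma$ onto $\Theta_0$ such that the first entry of $\theta_\xi$ is
$\omega_\xi$ and $\theta_1=(\omega_*,\omega'_*)$.

By Lemma \ref{transversal} c), there is a continuous homomorphism
$\Phi:\GT\to\Sym_r\times\Sym_{r'}$ with $\Phi(\iota_\xi)=c(\theta_\xi)$.
By (\ref{equivariance}), its first component agrees with $\varphi$ on the
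generators $\iota_\xi$; so $\Phi=(\varphi,\psi)$ for some $\psi$. The image
of $\Phi$ is generated by the elements $c(\theta_\xi)$, and therefore it
preserves $\Theta$ by condition b).

Using Lemma \ref{transversal} a), define
$\theta_{\xi\gamma}=\theta_\xi\,\Phi(\gamma)$ for $\xi\in\Sigma$ and
$\gamma\in\GT$. This is a locally constant map from $G$ to $\Theta$, and
$\theta_{\sigma\gamma}=\theta_\sigma\Phi(\gamma)$ for all $\sigma\in G$.
By (\ref{equivariance}), the first entry of $\theta_\sigma$ is
$\omega_\sigma$; let $\omega'_\sigma$ be the second one. By (\ref{conj})
and (\ref{iota}),
$$c(\theta_{\xi\gamma})=\Phi(\gamma)^{-1}\Phi(\iota_\xi)\Phi(\gamma)
=\Phi(\iota_{\xi\gamma}).$$
This proves (\ref{lifted}). Finally, let $\theta\in\Theta$. Its first entry
is $\omega_{\xi\gamma}=\omega_\xi\varphi(\gamma)$ for some $\xi$ and
$\gamma$. Then $\theta\,\Phi(\gamma)^{-1}$ lies in $\Theta_0$, so it equals
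$\theta_{\xi'}$ for some $\xi'\in\Sigma$, and $\theta=\theta_{\xi'\gamma}$.
As $\Theta$ projects onto $\Omega'$, the map $\sigma\mapsto\omega'_\sigma$
is onto.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sufficient}]
Let $\pi=(i,\kappa)$ be the pointer in Definition \ref{successor}. If (S1)
holds, then $\sigma\rho_i$ is real for every $\sigma$, and we take
$b=\rho_i\in\T$ and $\rho'=\rho\kappa$.

Assume (S2), and take $\psi$ and $\omega'_\sigma$ as in Lemma
\ref{lifting}. By condition a), $\pi(\omega_*)$ lies over a sector. Hence
$\rho_i\notin B_j(a)$ and $k=\rho_i$ is an integer. Let $Y$ be the
component of $Y(a)$ containing $(k,\rho\kappa)$. By Lemma \ref{curve},
$\sigma Y$ is the component of $Y(\sigma a)$ containing
$(k,\sigma\rho\kappa)$. By condition a) and Lemma \ref{linked}, the arc
$$I_\sigma=\omega'_\sigma|_{\sigma a}$$
is contained in $\sigma Y$. By (\ref{lifted}),
$I_{\sigma\gamma}=I_\sigma\psi(\gamma)$ for $\gamma\in\GT$, where
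permutations act on the coordinates $\rho'$. In particular, $\gamma Y$ and
$Y\psi(\gamma)$ are components of $Y(a)$ that contain $I_\gamma$.
Therefore
\begin{equation}\label{twist}
\gamma Y=Y\psi(\gamma)\qquad(\gamma\in\GT).
\end{equation}

By Hilbert's Theorem 90 for $GL_{r'}$ \cite[Chapter X, Proposition
3]{Serre}, applied to the permutation matrices of $\psi$, there is
$A\in GL_{r'}(\Qb)$ with $\gamma A=A\,\psi(\gamma)$ for all
$\gamma\in\GT$. (If $r'=0$, $A$ and the vector $z$ below are empty.)
Consider the smooth irreducible curve
$$W=\{(b,z)\in\C\times\C^{r'}\mid(b,zA)\in Y\}.$$
Its conjugates are $\sigma W=\{(b,z)\mid(b,z\,\sigma A)\in\sigma Y\}$. By
(\ref{twist}), $\gamma W=W$ for all $\gamma\in\GT$, so $W$ is defined over
$\T$. Set
$$J_\sigma=\{(b,z)\mid(b,z\,\sigma A)\in I_\sigma\}\subset\sigma W.$$

We claim that $J_\sigma$ consists of real points. If
$(b,\rho')\in I_\sigma$, then $b$ is real and, by (\ref{lifted}),
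$\overline{\rho'}=\rho'\psi(\iota_\sigma)$. Also,
$\overline{\sigma A}=\sigma\iota_\sigma A=(\sigma A)\psi(\iota_\sigma)$.
Conjugating the equality $\rho'=z\,\sigma A$ we obtain
$\rho'=\bar z\,\sigma A$; hence $z=\bar z$. Since $I_\sigma$ is non-empty
and open in the part of $\sigma Y$ where $b$ is real, $J_\sigma$ is a
non-empty open subset of $(\sigma W)(\R)$.

For $\gamma\in\GT$ we have $\sigma\gamma A=(\sigma A)\psi(\gamma)$ and
$I_{\sigma\gamma}=I_\sigma\psi(\gamma)$, so $J_{\sigma\gamma}=J_\sigma$.
Moreover, $J_\sigma$ depends only on $\sigma a$, $\sigma A$ and
$\omega'_\sigma$, which are locally constant in $\sigma$. Hence there is a
number field $K\subset\T$ such that $W$ is defined over $K$ and $J_\sigma$
depends only on $\sigma|_K$. By Theorem \ref{moret}, there is
$(b,z)\in W(\T)$ with $(\sigma b,\sigma z)\in J_\sigma$ for all
$\sigma\in G$.

Let $\rho'=zA$. Then $(\sigma b,\sigma\rho')\in I_\sigma$, that is,
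$[(\sigma a,\sigma b),\sigma\rho']=\omega'_\sigma$ for every $\sigma$. So,
the profile of $((a,b),\rho')$ is $(\Omega',\omega'_*)$.
\end{proof}

\subsection{Main algorithm}

We define \emph{winning} states by descending recursion. A state
$(\Omega,\omega_*)$ of level $n$ is winning if $\phi$ holds on the cell
underlying $\omega_*$; recall that $f_1,\dots,f_m$ have constant signs
there. A state of level $j<n$ is winning if some successor is winning,
when $Q_{j+1}=\exists$, and if all its successors are winning, when
$Q_{j+1}=\forall$.

\begin{proposition}\label{game}
Let $0\le j\le n$, $a\in\T^j$, and let $\rho$ be an enumeration of
$Z_j(a)$. Then $Q_{j+1}x_{j+1}\cdots Q_nx_n\,\phi(a,x_{j+1},\dots,x_n)$ is
true in $\T$ if and only if the profile of $(a,\rho)$ is winning.
\end{proposition}

\begin{proof}
For $j=n$, the point $a$ lies in the cell underlying $\omega_1$. For
$j<n$, Propositions \ref{necessary} and \ref{sufficient} say that every
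$b\in\T$ gives a successor of the profile and that every successor comes
from some $b\in\T$. The claim follows by descending induction.
\end{proof}

It remains to compute the rules of this game and its initial position.

\begin{lemma}\label{tables}
There are $2^{D^{O(1)}}$ marked cells. Within deterministic time
$2^{D^{O(1)}}\ell^{O(1)}$ one can list them and compute:
\begin{enumerate}
\item[a)] tables for the action of permutations, the involutions
$c(\omega)$, the pointers $\pi$ for each $\omega$ with their values
$\pi(\omega)$, the linked pairs, and the truth value of $\phi$ on the cells
of level $n$;
\item[b)] the profile of $(a,\rho)$, where $a$ is the point of $\T^0$ and
$\rho$ is some enumeration of $Z_0(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We identify $\C$ with $\R^2$. Apply Theorem \ref{components} to each of the
at most $3^{nD}$ sign conditions over
$\mathcal F_1\cup\dots\cup\mathcal F_j$. By Section \ref{cad}, this gives
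quantifier-free formulas for the cells, and the truth value of $\phi$ on
those of level $n$.

The condition $t\in Z_j(a)$ is quantifier-free: for some
$P\in\mathcal P_j$, $P(a,t)=0$ and some coefficient of $P$ does not vanish
at $a$. The same holds for $B_j(a)$. For a cell $C$ and $0\le r\le D^2$,
consider the set of $(a,\rho)\in C\times\C^r$ such that
$\rho_1,\dots,\rho_r$ are distinct elements of $Z_j(a)$. For the largest
$r$ that makes it non-empty, this set is $\hat C$, and its components are
the marked cells over $C$. A formula for $Y(C)$, and then its components,
are obtained in the same way.

Each remaining entry in a) is found by an emptiness test. For instance,
$c(\omega)=g$ if and only if some $(a,\rho)\in\omega$ satisfies
$\bar\rho=\rho g$. By Lemma \ref{pointer}, $\pi=(i,\kappa)$ is a pointer
for $\omega$ with $\pi(\omega)=\omega'$ if and only if some
$(a,\rho)\in\omega$ satisfies $\rho_i\in B_j^+(a)\cap\R$ and
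$((a,\rho_i),\rho\kappa)\in\omega'$. Linked pairs are found by testing
which marked cells meet each component of $Y(C)$.

All these sets lie in spaces of dimension $D^{O(1)}$, the calls to Theorem
\ref{components} are nested at most three deep, and there are
$2^{D^{O(1)}}$ of them. Together with Lemma \ref{sizes}, this gives the
stated bounds for a).

For b), note that $Z_0(a)$ is the set of roots of a squarefree integer
polynomial of degree $r\le D^2$ with coefficients of $D^{O(1)}\ell$ bits,
and that the marked cells of level $0$ are its enumerations. For some
integer $1\le u\le r\cdot r!^2$, the form
$\lambda(\rho)=\sum_iu^i\rho_i$ takes $r!$ distinct values on them. For
each $u$ in this range, compute
$R(t)=\prod_\rho(t-\lambda(\rho))\in\Q[t]$ by approximating the roots,
clearing the known denominators and rounding, until $R$ is squarefree.
Then find an irreducible factor $R_0$ of $R$ by \cite{LLL}. The
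enumerations satisfying $R_0(\lambda(\rho))=0$ form a $G$-orbit $\Omega$,
and they are identified by emptiness tests. For any $\omega_*\in\Omega$,
the state $(\Omega,\omega_*)$ is a profile. All this takes time
$2^{D^{O(1)}}\ell^{O(1)}$.
\end{proof}

\begin{algor}\label{algorithm}\

\smallskip
\noindent\emph{Input}: A sentence of the form (\ref{sentence}).

\smallskip
\noindent\emph{Output}: Acceptance if and only if the sentence is true in
$\T$.

\smallskip
\noindent\emph{Procedure}:
\begin{enumerate}
\item Compute the sets $\mathcal F_j$ and $\mathcal P_j$ of Section
\ref{families}.
\item Compute the tables of Lemma \ref{tables}, and take as the current
state the profile of level $0$ given there.
\item For $j=0,\dots,n-1$:
\begin{enumerate}
\item Choose, existentially if $Q_{j+1}=\exists$ and universally
otherwise, a state $(\Omega',\omega'_*)$ of level $j+1$, a pair $\pi$ and
a set $\Theta$ of pairs of marked cells.
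\item Check with the tables whether these data make
$(\Omega',\omega'_*)$ a successor of the current state. If they do not,
reject if $Q_{j+1}=\exists$ and accept otherwise. If they do, take
$(\Omega',\omega'_*)$ as the current state.
\end{enumerate}
\item Accept if and only if $\phi$ holds on the cell underlying the
distinguished marked cell of the current state.
\end{enumerate}
\end{algor}

\begin{theorem}\label{upper}
Algorithm \ref{algorithm} decides whether (\ref{sentence}) is true in
$\T$. It runs in alternating time $2^{(md)^{2^{O(n)}}}\ell^{O(1)}$, with
the same alternations as the prefix $Q_1\cdots Q_n$. Consequently, the
theory of the ordered field $\T$ belongs to $\mathcal A_3$; it is
decidable in triply exponential space, and hence in fourfold exponential
deterministic time.
\end{theorem}

\begin{proof}
The algorithm accepts if and only if the initial profile is winning, so it
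is correct by Proposition \ref{game}. Steps 1 and 2 take time
$2^{D^{O(1)}}\ell^{O(1)}$ by Lemmas \ref{sizes} and \ref{tables}. The data
chosen in Step 3 have size $2^{D^{O(1)}}$, and Definition \ref{successor}
is checked in time polynomial in this size and that of the tables. For an
arbitrary sentence of length $\ell$, we may assume $n,m,d\le\ell$, and the
resulting time is at most $\exp_3(O(\ell))$.
\end{proof}

\section{A matching lower bound}\label{lower}

In this section all formulas about $\T$ are written without the order.

\subsection{Encoding sets by signs of conjugates}

For $u\in\T$, let $\Pos(u)=\{\sigma\in G\mid\sigma u>0\}$. We abbreviate by
$u\preceq v$ the formula
$$u\neq0\ \wedge\ v\ne0\ \wedge\ \exists p\,\exists q\ (v=p^2+uq^2).$$

\begin{lemma}\label{boolean}
For nonzero $u,v\in\T$, $u\preceq v$ holds if and only if
$\Pos(u)\subset\Pos(v)$. Every finite Boolean combination of sets
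$\Pos(w)$, $w\in\T$, equals $\Pos(v)$ for some nonzero $v\in\T$.
\end{lemma}

\begin{proof}
If $v=p^2+uq^2$ and $\sigma u>0$, then $\sigma v>0$ because $v\ne0$.
Conversely, suppose $\Pos(u)\subset\Pos(v)$. For each embedding $\sigma$
of $K=\Q(u,v)$, the open set $\{q\in\R\mid\sigma v-(\sigma u)q^2>0\}$ is
non-empty: it contains $0$ if $\sigma v>0$, and otherwise $\sigma u<0$ and
it contains all large $q$. By weak approximation, there is $q\in K$ such
that all the conjugates of $v-uq^2$ are positive; so this element is a
square in $\T$. The second assertion follows from weak approximation in
the number field generated by the elements $w$.
\end{proof}

Let $N$ be a positive integer. Suppose we are given a formula $I(x)$
defining $\{0,\dots,N-1\}$ in $\T$, and let $I^*(x)$ be
$I(x)\vee I(x-N)$, which defines $\{0,\dots,2N-1\}$. Consider the
following formulas, with two parameters $e$ and $u_0$:
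\begin{align*}
\Code(u):\quad&u\ne0\wedge\neg(u\preceq-1)\wedge
\forall x\,\big(I^*(x)\to\exists w\,(w^2=e+x\wedge u\preceq w)\big),\\
\In(x,u):\quad&I^*(x)\wedge\exists w\,
(w^2=e+x\wedge u_0\preceq w\wedge u\preceq-w),\\
\Good:\quad&\Code(u_0)\wedge\forall u\,\forall x\,\Big(\Code(u)\wedge I^*(x)\to\\
&\quad\exists u'\,\big(\Code(u')\wedge\forall x'\,
(\In(x',u')\leftrightarrow(\In(x',u)\vee x'=x))\big)\Big).
\end{align*}
An element satisfying $\Code$ will be called a \emph{code}. For a code $u$
and for any $v\in\T$, set
$$S(u)=\{x\mid\In(x,u)\},\qquad
\mathcal S(v)=\{S(u)\mid u\hbox{ is a code and }u\preceq v\}.$$

\begin{lemma}\label{codes}
There are $e,u_0\in\T$ satisfying $\Good$. For every such pair, each subset
of $\{0,\dots,2N-1\}$ is $S(u)$ for some code $u$, and each family of
subsets of $\{0,\dots,2N-1\}$ is $\mathcal S(v)$ for some $v\in\T$.
\end{lemma}

\begin{proof}
Suppose $\Code(u_0)$ holds. Then $\Pos(u_0)\ne\emptyset$ and, for
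$0\le x<2N$, there is a unique $w_x\in\T$ with $w_x^2=e+x\ne0$ and
$\Pos(u_0)\subset\Pos(w_x)$. For $S\subset\{0,\dots,2N-1\}$, let
$$U_S=\{\sigma\in G\mid\sigma w_x<0\hbox{ exactly for }x\in S\}.$$
These sets are pairwise disjoint. By Lemma \ref{boolean}, $u$ is a code
with $S(u)=S$ if and only if $\emptyset\ne\Pos(u)\subset U_S$, and such a
code exists if and only if $U_S\ne\emptyset$. The formula $\Good$ says that
the family of sets having a code, which contains $S(u_0)=\emptyset$, is
closed under adding one element. So, it holds if and only if all the sets
$U_S$ are non-empty. In that case, given a family $\mathcal S$, any nonzero
$v$ with $\Pos(v)=\bigcup_{S\in\mathcal S}U_S$ satisfies
$\mathcal S(v)=\mathcal S$.

For the existence, take distinct primes $p_x>2N$ and a positive integer $e$
with $e+x\equiv p_x\pmod{p_x^2}$ for $0\le x<2N$. Then $p_x$ divides $e+x$
exactly once and does not divide $e+x'$ for $x'\ne x$. Hence the numbers
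$e+x$ are multiplicatively independent modulo squares in $\Q$, and $G$
realizes every change of signs of their positive square roots $w_x\in\T$.
It suffices to choose $u_0\neq0$ with $\Pos(u_0)=\bigcap_x\Pos(w_x)$.
\end{proof}

\subsection{Main reduction}

By a \emph{second order sentence} we mean a sentence about a linear order
with quantifiers over elements and over binary relations.

\begin{proposition}\label{interpretation}
Given $k\ge1$ and a second order sentence $\chi$, one can compute, in time
polynomial in $k$ and the length of $\chi$, a sentence that is true in $\T$
if and only if $\chi$ is true in $(\{0,\dots,E-1\},<)$, where
$E=\exp_3(k)$.
\end{proposition}

\begin{proof}
Let $N=2^{2^k}$, so that $E=2^N$. We define $\{0,\dots,N-1\}$ by the method
of \cite{FR}. Take variables $\nu_0,\dots,\nu_k$ subject to $\nu_0=2$ and
$\nu_{i+1}=\nu_i^2$; we use $\nu_k$ wherever $N$ occurs in a formula. Let
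$I_0(x)$ be $x=0\vee x=1$ and let $I_{i+1}(x)$ be
$$\exists y\,\exists y'\,\big(x=y+\nu_iy'\wedge
\forall z\,((z=y\vee z=y')\to I_i(z))\big).$$
Then $I_i$ defines $\{0,\dots,\nu_i-1\}$, and $I=I_k$ has length polynomial
in $k$.

Fix $e,u_0$ satisfying $\Good$. We let a code $u$ represent the integer
$|u|=\sum_{x\in S(u),\,x<N}2^x$. By Lemma \ref{codes}, the integers
represented are exactly $0,\dots,E-1$. Equality of $|u|$ and $|u'|$ is
expressed by $\forall x\,(I(x)\to(\In(x,u)\leftrightarrow\In(x,u')))$, and
$|u|<|u'|$ by
\begin{align*}
\exists x\,\Big(&I(x)\wedge\neg\In(x,u)\wedge\In(x,u')\\
&\wedge\forall x'\,\big(I(x')\wedge I(x'-x-1)\to
(\In(x',u)\leftrightarrow\In(x',u'))\big)\Big).
\end{align*}
Reading its two halves in binary, a subset of $\{0,\dots,2N-1\}$ is the
same as a pair of integers in $\{0,\dots,E-1\}$. Thus each $v\in\T$
represents a binary relation $\mathcal S(v)$ and, by Lemma \ref{codes},
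all binary relations are represented. The pair $(|u|,|u'|)$ belongs to this
relation if and only if
\begin{align*}
\exists u''\,\Big(&\Code(u'')\wedge u''\preceq v\wedge\forall x\,\big(I(x)\to\\
&(\In(x,u'')\leftrightarrow\In(x,u))\wedge
(\In(x+N,u'')\leftrightarrow\In(x,u'))\big)\Big).
\end{align*}
In $\chi$, replace the atomic formulas by these ones, the quantifiers over
elements by quantifiers over codes, and the quantifiers over relations by
quantifiers over $\T$. If $\chi'$ is the result, the required sentence is
$$\exists\nu_0\cdots\exists\nu_k\,\exists e\,\exists u_0\,
\Big(\nu_0=2\wedge\bigwedge_{i<k}\nu_{i+1}=\nu_i^2\wedge\Good\wedge\chi'\Big).$$
\end{proof}

\begin{theorem}\label{complete}
The theory of $\T$, with or without the order, is $\mathcal A_3$-complete
under polynomial time many-one reductions.
\end{theorem}

\begin{proof}
Membership is part of Theorem \ref{upper}. For hardness, we use the usual
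description of computations by relations (see \cite{Fagin} and \cite{CH}).

A language in $\mathcal A_3$ is accepted by a one-tape alternating machine
in which every non-halting configuration has a move and, for suitable
polynomials $k=k(\ell)$ and $q=q(\ell)$, every computation on an input of
length $\ell$ uses fewer than $E=\exp_3(k)$ steps and tape cells and
consists of $q$ possibly empty phases. The odd phases are existential and
the even ones are universal.

An $E\times E$ table whose rows are configurations is given by a tuple $R$
of binary relations on $\{0,\dots,E-1\}$, one for each symbol that may
occur in a configuration. For $1\le i\le q$, let $\Run_i$ state that $R^i$
is such a table and that:
\begin{itemize}
\item its first row is the initial configuration if $i=1$, and the last row
of $R^{i-1}$ otherwise;
\item each further row follows from the preceding one by a move if the
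latter is a non-halting configuration of the type of phase $i$, and is
equal to it otherwise.
\end{itemize}
These conditions use only quantifiers over elements. Up to the names of the
variables, they have bounded length, except for the description of the
input, which has length polynomial in $\ell$. Since no computation has $E$
steps, the last row of $R^i$ is a configuration at the end of phase $i$.
Hence the machine accepts if and only if
$$\exists R^1\,\big(\Run_1\wedge\forall R^2\,(\Run_2\to
\exists R^3\,(\Run_3\wedge\cdots\hbox{the last row of $R^q$ is
accepting}\cdots))\big)$$
holds in $(\{0,\dots,E-1\},<)$. Now apply Proposition
\ref{interpretation}.
\end{proof}

\begin{corollary}\label{timebound}
There is $\epsilon>0$ such that no deterministic algorithm decides the
theory of $\T$ in time $O(\exp_3(\ell^\epsilon))$. In particular, this
theory is not polynomial time reducible to the theory of $\R$.
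\end{corollary}

\begin{proof}
By the time hierarchy theorem, some language is decidable in time
$\exp_3(\ell)$ but not in time $O(\exp_3(\ell/2))$. It belongs to
$\mathcal A_3$, so it reduces to the theory of $\T$ in time $O(\ell^{s})$
for some $s$. Any $\epsilon<1/s$ will do. The theory of $\R$ is decidable
in doubly exponential time \cite{Collins}.
\end{proof}

\section{Some particular cases}\label{particular}

\subsection{A fixed number of variables}

Over $\R$, prenex sentences with a fixed number of variables can be decided
in polynomial time \cite{Collins}. Over $\T$, Theorem \ref{upper} gives an
exponential bound in this case, and it cannot be replaced by a polynomial
one.

\begin{theorem}\label{fixed}
For each fixed $n$, prenex sentences of length $\ell$ with $n$ variables
can be decided over $\T$ in alternating time $2^{\ell^{O(1)}}$ with fewer
than $n$ alternations. There is $n_0$ such that this problem is
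{\rm NEXP}-hard for every $n\ge n_0$.
\end{theorem}

\begin{proof}
The first assertion follows from Theorem \ref{upper}. For the second one,
fix a one-tape nondeterministic machine accepting a NEXP-complete language
in fewer than $2^N$ steps and tape cells, where $N=N(\ell)$ is a
polynomial. We repeat the proof of Theorem \ref{complete} with $q=1$ and
$E=2^N$. Now $N$ can be written as $1+\dots+1$, and we can take for $I(x)$
the quantifier-free formula $\bigvee_{i<N}x=i$. Then all the formulas used
in Proposition \ref{interpretation} have a bounded number of quantifiers,
and the same holds for the translation of the conditions on the table,
except possibly for its first row.

To describe the first row, let $\beta(x,x')$ say that
$x\in\{0,\dots,\ell\}$, $x'\in\{0,\dots,N-1\}$ and the binary digit of $x$
in position $x'$ is $1$. For each symbol $s$, let $\alpha_s(x)$ say that
$x\in\{0,\dots,\ell\}$ and the initial configuration has $s$ in position
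$x$. These are quantifier-free formulas of polynomial length, obtained by
listing all cases. For $x\in\{0,\dots,\ell\}$ and a code $u$, the equality
$|u|=x$ is expressed by
$\forall x'\,(I(x')\to(\In(x',u)\leftrightarrow\beta(x,x')))$. We require,
for every code $u$, that the first row have $s$ in position $|u|$ whenever
$|u|=x$ for some $x$ with $\alpha_s(x)$, and a blank if there are no such
$s$ and $x$. This uses a bounded number of quantifiers. Hence the prenex
form of the whole sentence has a number $n_0$ of variables that does not
depend on the input.
\end{proof}

\subsection{The compositum of the CM fields}

The field $\T(\sqrt{-1})$ is the compositum of all CM number fields. It is
a standard example of a pseudo algebraically closed field with free
absolute Galois group, a class for which Galois stratification was
developed in \cite{FHJ}.

\begin{theorem}
The theory of the field $\T(\sqrt{-1})$ belongs to $\mathcal A_3$. In
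particular, it is elementary.
\end{theorem}

\begin{proof}
In a prenex sentence, replace each variable by $x+\sqrt{-1}\,x'$, with $x$
and $x'$ ranging over $\T$, and each equation by the vanishing of its real
and imaginary parts. This doubles $n$ and $m$, preserves $d$, and increases
the length at most exponentially. The result follows from Theorem
\ref{upper}.
\end{proof}

\end{document}
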